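\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\z{\mathbb{Z}}
\def\d{\mathbb{D}}
\def\u{\mathbb{U}}
\def\h{\mathbb{H}}
\def\l{\mathbb{R}_1}
\def\mb{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}

\newenvironment{proof}{\trivlist
\item[\hskip\labelsep{\em Proof}\,:]}{\hfill{$\Box$}\endtrivlist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{A short proof of the uniqueness of the helicoid and Enneper's
surface in the Lorentz-Minkowski space $\l^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Lorentzian helicoid and Enneper's surface are
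the only properly embedded maximal surfaces in $\l^3$ with connected lightlike
boundary of mirror symmetry. This contains both uniqueness theorems of
Fern\'andez and L\'opez, and removes the asymptotic hypothesis from the second.
\end{abstract}

\section{Introduction}

The helicoid has zero mean curvature both in Euclidean space and in the
Lorentz-Minkowski space $\l^3=(\r^3,dx_1^2+dx_2^2-dt^2)$. In $\l^3$ it is
spacelike only away from its axis, and each of its two spacelike pieces is a
maximal surface bounded by a lightlike helix. Such a piece is called the
{\em Lorentzian helicoid} ${\cal H}$; see Kobayashi \cite{kob}.

The conformal parameterization of ${\cal H}$ extends harmonically across the
boundary by folding back onto itself. Maximal surfaces with this property are
said to have {\em lightlike boundary of mirror symmetry}, or to be
{\em $^*$maximal}. A second properly embedded example with connected boundary
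is {\em Enneper's surface} $E_1$. The two are told apart by the {\em rotation
number}, the total turning of the tangent to the horizontal projection of the
boundary. It is infinite for ${\cal H}$ and equal to $2\pi$ for $E_1$.

Meeks and Rosenberg \cite{mr} showed that the plane and the helicoid are the
only properly embedded simply connected minimal surfaces in $\r^3$.
Fern\'andez and L\'opez \cite{fl} obtained two Lorentzian counterparts. A
properly embedded $^*$maximal surface with connected boundary is $E_1$ if its
rotation number is finite (their Theorem I). It is ${\cal H}$ if its rotation
number is infinite and it is {\em asymptotically weakly spacelike} (their
Theorem II). The last condition asks that the surface miss some divergent arc
contained in a closed wedge of spacelike half planes with a common edge. They
left open whether it can be dropped. To our knowledge theirs is the only proof
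of these results.

We prove both theorems at once, and without that condition.

\begin{quote}
{\bf Theorem:} {\em Up to isometries and homotheties of $\l^3$, every properly
embedded $^*$maximal surface with connected boundary is ${\cal H}$ or $E_1$.}
\end{quote}

Apart from the maximum principle, the local description of the intersection of
two maximal surfaces, and classical function theory, we only need the solution
of the Dirichlet problem by Bartnik and Simon \cite{bs}. No result of \cite{fl}
is assumed.

The argument runs as follows. Let the origin lie on the boundary of the surface
$\mb$. For each $R>0$ we find a maximal disc through the origin whose boundary
lies on the de Sitter surface $\langle p,p\rangle=R^2$ and meets $\mb$ only
once. The disc then cuts $\mb$ in a single arc, and the difference of the
conjugate functions of the two surfaces is monotone along this arc. By the
Schwarz lemma the discs flatten as $R\to\infty$, at a rate that does not depend
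on their tilt. In the limit we get a linear function whose holomorphic
completion on $\mb$ omits a half line. This forces $\mb$ to be conformally a
half plane and the function to be a conformal coordinate, and the Weierstrass
data can be read off.

Comparing $\mb$ with discs that cut it in one arc is an idea of \cite{mr},
carried to $\l^3$ in \cite{fl}, where the discs form foliations of solid light
cones. The new point here is what passes to the limit. In \cite{fl} it is
transversality, and the limit plane and its intersection with $\mb$ have to be
studied separately. We pass to the limit in an inequality between conjugate
functions, and need no information about the limit plane beforehand. This makes
unnecessary the homothetical blow-downs, the analysis of multigraphs and
lightlike rays, the foliations, the finiteness theorem of Li--Wang type and
Fujimoto's theorem, all of which are used in \cite{fl}.

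Several smaller ingredients have a history. The superharmonicity of
$\log\langle p,p\rangle$ and the causal property of the boundary in Lemma
\ref{lem:topology}$(a)$ appear in \cite{fl}. Lemma \ref{lem:flat} is a
quantitative form of Calabi's theorem \cite{calabi}; for earlier estimates of
this kind see \cite{cy,er,ap}. The first half of Lemma \ref{lem:arc} is Rad\'o's
argument \cite{rado}, and its second half is a Lorentzian version of the flux
comparison familiar from \cite{js,ck}. Lemma \ref{lem:type} follows the pattern
of the parabolicity arguments in \cite{ckmr,fl}.

Section \ref{sec:prelim} fixes the notation and determines the topology of
$\mb$, and Section \ref{sec:examples} recalls the two examples. Section
\ref{sec:discs} studies maximal discs with boundary on a de Sitter surface.
These are compared with $\mb$ in Section \ref{sec:main}, and the Theorem is
proved in Section \ref{sec:uniq}.

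\section{Notation and Preliminaries} \label{sec:prelim}

Let $\d$ be the open unit disc and $\u$ the open upper half plane. Points of
$\l^3$ are written $(x_1,x_2,t)$ or $(x,t)$, with $x=x_1+ix_2\in\c\equiv\r^2$,
and $O$ is the origin. We put
$$\langle (x,t),(x',t')\rangle=x\cdot x'-tt',\qquad Q(p)=\langle p,p\rangle,$$
and extend $\langle\,,\rangle$ bilinearly to $\c^3$. Bars denote Euclidean or
Hermitian norms. The future is the direction of increasing $t$.

A maximal surface is locally the graph of an analytic function $u$ with
$|\nabla u|<1$ and $\mbox{div}\big(\nabla u/\sqrt{1-|\nabla u|^2}\big)=0$. We
shall use two standard facts.

\begin{enumerate}[(M1)]
\item The coordinate functions of a maximal surface are harmonic, and its
future unit normal is a holomorphic or antiholomorphic map into the hyperbolic
plane $\h^2$ (see \cite{kob}).
\item The difference of two solutions satisfies a linear elliptic equation with
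no term of order zero, so it obeys the strong maximum principle. Unless it
vanishes identically, its zero set near any zero consists of $2m$ arcs issuing
from that point, $m\geq1$, and $m=1$ exactly when the two graphs are transverse
there (see \cite{bers}).
\end{enumerate}

The following is contained in \cite[Theorem 4.1 and Corollary 4.2]{bs}; see
also the account in \cite[Section 1]{bimm}.

\begin{theorem}[Bartnik--Simon] \label{th:bs}
Let $\Omega\subset\r^2$ be a bounded domain, and let
$\varphi:\partial\Omega\to\r$ satisfy $|\varphi(x)-\varphi(y)|<|x-y|$ for
$x\neq y$. Then $\varphi$ extends to a continuous function $u$ on
$\overline\Omega$ whose graph over $\Omega$ is a maximal surface.
\end{theorem}

The extension is unique by (M2). Cutting a segment at its first and last points
on $\partial\Omega$, if there are any, we see that
\begin{equation}\label{eq:lip}
|u(x)-u(y)|<|x-y|\quad\mbox{for all distinct } x,y\in\overline\Omega.
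\end{equation}

\begin{definition}
Let $\mb$ be a connected Riemann surface with non empty boundary. A map
$X:\mb\to\l^3$ is $^*$maximal if it is a conformal maximal immersion on
$\Int\mb$, and extends to the double of $\mb$ as a harmonic map which is
invariant under the mirror involution and whose differential is nowhere zero.
It is a proper embedding if it is injective and proper.
\end{definition}

From now on $X$ is a $^*$maximal proper embedding and $\Gamma=\partial\mb$ is
connected. We identify $\mb$ with $X(\mb)$, and translate so that
$O\in\Gamma$.

\begin{lemma}\label{lem:topology}
\begin{enumerate}[(a)]
\item $\Gamma$ can be parameterized as $\Gamma(s)=(\gamma(s),s)$, $s\in\r$, and
$Q(p-q)<0$ for any two distinct points $p,q\in\Gamma$.
\item $\mb$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By the mirror symmetry, the normal derivative of $X$ vanishes along $\Gamma$.
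So the tangential derivative is non zero, and it is lightlike by conformality.
Hence $t$ is a parameter along $\Gamma$ and $|\gamma'|=1$. By properness, $t$
takes every real value. If $|\gamma(s)-\gamma(s')|=|s-s'|$ for some $s\ne s'$,
then $\Gamma$ contains a segment with lightlike direction $\ell$. Along it the
harmonic function $\langle X,\ell\rangle$ is constant and has zero normal
derivative, so this function is constant on $\mb$. But a spacelike surface
cannot lie in a lightlike plane. This proves $(a)$.

For $(b)$, measure lengths with the norm $\max\{|x|,|t|\}$. Since $\mb$ is
properly embedded, the Arzel\`a--Ascoli theorem gives a shortest loop in each
homotopy class of loops in $\mb$ based at $O$. Near an interior point, $\mb$ is
a graph of slope less than $1$, and the length of a curve is the Euclidean
length of its projection. Thus a component of the part of the loop lying in
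$\Int\mb$ projects injectively onto a straight segment. Its endpoints are
distinct points $p,q\in\Gamma$ with $Q(p-q)\geq0$, against $(a)$. So the loop
lies in $\Gamma\cong\r$ and is trivial.
\end{proof}

The double of $\mb$ is therefore simply connected and non compact. By
uniformization we may take it to be $\c$ or $\d$, with mirror involution
$z\mapsto\overline z$. Thus
\begin{equation}\label{eq:type}
\mb=\overline\u\quad\mbox{or}\quad\mb=\overline\u\cap\d,
\end{equation}
and we may assume that $X(0)=O$. Let $\Phi:\mb\to\c^3$ be the holomorphic map
with
$$\re\Phi=X,\qquad\Phi(0)=0.$$
Since $X(\overline z)=X(z)$, the map $\Phi$ is real on $\Gamma$.

\section{The two examples} \label{sec:examples}

Write $w=r+is\in\overline\u$. The Lorentzian helicoid ${\cal H}$ is
parameterized by
$$\re\,(\cos w,\sin w,w)=(e^{ir}\cosh s,\,r),$$
and Enneper's surface $E_1$ by
$$\re\,\big(-w^2,\;w-w^3/3,\;-w-w^3/3\big).$$
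Both maps are $^*$maximal. They are proper embeddings, because $w$ is a
continuous function of the image point: $t=r$ and $|x|=\cosh s$ on ${\cal H}$,
while $x_2-t=2r$ and $x_1=s^2-r^2$ on $E_1$.

The projected boundaries have tangent vectors $ie^{ir}$ and $i(1+ir)^2$, so the
rotation numbers are $+\infty$ and $2\pi$. An isometry of $\l^3$ acts on the
circle of lightlike directions by a homeomorphism, and so preserves these two
values. Finally, ${\cal H}$ misses the negative $x_1$-axis, hence is
asymptotically weakly spacelike.

\section{Maximal discs with boundary on a de Sitter surface} \label{sec:discs}

Fix $R>0$ and let $\Sigma_R=\{Q=R^2\}$. This timelike surface is ruled by two
families of lightlike lines, which give it its usual null coordinates. On the
strip ${\cal B}=\{(a,b)\in\r^2: 0<b-a<2\pi\}$ define
$$P(a,b)=\frac{R}{\sin\frac{b-a}{2}}\Big(e^{i(a+b)/2},\,\cos\frac{b-a}{2}\Big).$$
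The map $P:{\cal B}\to\Sigma_R$ is the universal covering, and its deck group
is generated by $\tau(a,b)=(a+2\pi,b+2\pi)$. Put $\ell(\xi)=(e^{i\xi},1)$. The
formula for a difference of cosines gives
\begin{align}
Q\big(P(a',b')-P(a,b)\big)&=4R^2\,
\frac{\sin\frac{a'-a}{2}\,\sin\frac{b'-b}{2}}
{\sin\frac{b-a}{2}\,\sin\frac{b'-a'}{2}},\label{eq:dist}\\
\langle P(a,b),\ell(\xi)\rangle&=2R\,
\frac{\sin\frac{\xi-a}{2}\,\sin\frac{b-\xi}{2}}{\sin\frac{b-a}{2}}.
\label{eq:side}
\end{align}
In particular the metric of $\Sigma_R$ is a positive multiple of $da\,db$.
Increasing $a$ with $b$ fixed, or decreasing $b$ with $a$ fixed, moves
$P(a,b)$ to the future along a lightlike line.

\begin{definition}
A hoop in $\Sigma_R$ is a closed curve $c=\{P(a,\phi(a)):a\in\r\}$, where
$\phi$ is continuous and strictly increasing, $a<\phi(a)<a+2\pi$, and
$\phi(a+2\pi)=\phi(a)+2\pi$.
\end{definition}

By (\ref{eq:dist}), $Q(p-q)>0$ for distinct points $p,q$ of a hoop $c$. The
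projection of $c$ lies in $\{|x|\geq R\}$ and turns once around the origin with
strictly increasing argument. It therefore bounds a starshaped Jordan domain
$\Omega$ containing $\{|x|<R\}$. By Theorem \ref{th:bs}, $c$ is the boundary of
a unique compact maximal graph $D=\{(x,u(x)):x\in\overline\Omega\}$, which we
call the disc {\em spanned} by $c$.

The first lemma tells when this disc passes above the origin.

\begin{lemma}\label{lem:above}
Suppose that there are $a_0<a_1<a_2<a_3<a_4=a_0+2\pi$ with
$\phi(a_j)\leq a_{j+1}$ for $j=0,1,2,3$. Then $u(0)\geq0$.
\end{lemma}

\begin{proof}
Put $a_5=a_1+2\pi$. The chords $[e^{ia_0},e^{ia_2}]$ and $[e^{ia_1},e^{ia_3}]$
cross at a point $y$. Hence $(y,1)$ is a convex combination of $\ell(a_j)$ and
$\ell(a_{j+2})$ for each $j=0,1,2,3$. If $a\in[a_j,a_{j+1}]$, then
$a_j\leq a<\phi(a)\leq a_{j+2}$. By (\ref{eq:side}), $P(a,\phi(a))$ has non
positive product with $\ell(a_j)$ and with $\ell(a_{j+2})$, hence with $(y,1)$.
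So $x\cdot y-t\leq0$ on $c$, and by the maximum principle also on $D$. Now take
$x=0$.
\end{proof}

The second lemma says that a disc through the origin is almost flat near the
origin when $R$ is large. It is essential that no bound on $|\nabla u(0)|$ away
from $1$ is required.

\begin{lemma}\label{lem:flat}
Suppose that $O\in D$, and put $v=(\nabla u(0),1)$. For either orientation of
$D$, let $\Psi:\Int D\to\c^3$ be the holomorphic map whose real part is the
position vector and which vanishes at $O$. Then
$$|\langle\Psi,v\rangle|\leq\frac{2|x|^2}{R}\quad
\mbox{at the points of $D$ with } |x|\leq R/2.$$
\end{lemma}

\begin{proof}
The interior of $D$ is simply connected and carries non constant bounded
harmonic functions. So there is a conformal diffeomorphism $z:\Int D\to\d$ with
$z(O)=0$. Let $\nu$ be the future unit normal of $D$. At a point $p\in\Int D$,
the intrinsic Laplacian and gradient of $Q$ satisfy
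$$\Delta Q=4,\qquad
\langle\nabla Q,\nabla Q\rangle=4\big(Q+\langle p,\nu\rangle^2\big)\geq4Q.$$
By (\ref{eq:lip}), $Q>0$ on $D-\{O\}$, so $\log Q$ is superharmonic on
$\Int D-\{O\}$. The function $\log(Q/|z|^2)$ is then superharmonic on the
punctured disc, is bounded near the puncture, and tends to $\log R^2$ as
$|z|\to1$. Hence $R^2|z|^2\leq Q\leq|x|^2$.

Let $\theta$ be the distance in $\h^2$ from $\nu$ to $\nu_0=\nu(O)$. By (M1)
and the Schwarz lemma,
$$\tanh(\theta/2)\leq|z|\leq|x|/R,$$
so $\sinh\theta\leq 8|x|/(3R)$ where $|x|\leq R/2$. The tangential part of
$\nu_0$ has length $\sinh\theta$, and it is the gradient of
$\re\langle\Psi,\nu_0\rangle$. As $\langle\Psi,\nu_0\rangle$ is holomorphic,
along any curve in $D$ with arclength element $ds$ we have
$$|d\langle\Psi,\nu_0\rangle|=\sinh\theta\;ds\leq\sinh\theta\;|dx|.$$
Integrating over the segment $[0,x]$ gives
$|\langle\Psi,\nu_0\rangle|\leq4|x|^2/(3R)$. Finally,
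$v=\sqrt{1-|\nabla u(0)|^2}\;\nu_0$.
\end{proof}

\section{Comparison of $\mb$ with maximal discs} \label{sec:main}

\subsection{A hoop meeting $\mb$ only once}

Embeddedness makes the trace of $\mb$ on $\Sigma_R$ a spiral, possibly broken
at infinity. We shall obtain hoops by interpolating linearly between two of its
consecutive turns.

\begin{proposition}\label{pro:hoop}
For every $R>0$ there is a hoop in $\Sigma_R$ which meets $\mb$ at exactly one
point and spans a disc containing $O$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:topology}, $\Gamma\subset\{Q\leq0\}$. A spacelike surface is
transverse to a timelike one, so $S=P^{-1}(\mb\cap\Sigma_R)$ is a properly
embedded one dimensional submanifold of ${\cal B}$ with spacelike tangent.
Since ${\cal B}$ is simply connected, counting signed crossings defines a
locally constant function $k:{\cal B}-S\to\frac12+\z$ which increases by $1$
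whenever $S$ is crossed towards the future. On $S$ define $k$ as the mean of
the two adjacent values. Then $S=k^{-1}(\z)$, the sets $\{k>0\}$ and $\{k<0\}$
are open, and $k$ is non decreasing in $a$ and non increasing in $b$.

The function $k\circ\tau-k$ is constant. Its value is the algebraic
intersection number of $\mb$ with a horizontal circle of $\Sigma_R$, and this
number is $\pm1$. Indeed, at a generic height the horizontal disc bounded by
the circle cuts $\mb$ in a compact oriented one dimensional manifold, whose
boundary consists of the crossings with the circle and one point of $\Gamma$.
The reflection $x\mapsto\overline x$ takes hoops to hoops and reverses this
sign, so we may assume that
$$k\circ\tau=k-1.$$

Each segment $a=\mbox{const}$ is transverse to $S$, so $k$ vanishes at most
once on it. Hence there is a unique $F(a)\in[a,a+2\pi]$ such that $k(a,b)>0$
for $b<F(a)$ and $k(a,b)<0$ for $b>F(a)$. Put $G(a)=F(a)-a\in[0,2\pi]$.

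\begin{quote}
{\bf Claim 1:} {\em The functions $F$ and $G$ have the following properties.
\begin{enumerate}[(i)]
\item $F$ is continuous and non decreasing, and $F'>0$ where $0<G<2\pi$.
\item $P(a,b)\in\mb$ if and only if $b-a=G(a+2\pi j)$ for some $j\in\z$.
\item $G(a+2\pi)\leq G(a)$, with equality only if both are $0$ or both are
$2\pi$.
\item There are $-\infty\leq a_-<a_+\leq+\infty$ such that $G>0$ on
$(-\infty,a_+)$, $G<2\pi$ on $(a_-,+\infty)$, $G(a)\to0$ as $a\to a_+$, and
$G(a)\to2\pi$ as $a\to a_-$.
\end{enumerate}}
\end{quote}

$F$ is continuous because $\{k>0\}$ and $\{k<0\}$ are open. If $a<a'$ and
$F(a')<b<F(a)$, then $(a,b)$ and $(a',b)$ lie in ${\cal B}$ and
$k(a,b)>0>k(a',b)$, which is impossible. The part of the graph of $F$ inside
${\cal B}$ is the spacelike curve $\{k=0\}$, so $F'>0$ there. This proves
$(i)$.

The set $S$ is the disjoint union of the curves $\{k=j\}=\tau^{-j}\{k=0\}$,
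and $\tau^{-1}\{k>0\}\subset\{k>0\}$. This gives $(ii)$ and $(iii)$.

Since $k$ is bounded on compact sets and $k\circ\tau=k-1$, we have $G(a)\to0$
as $a\to+\infty$ and $G(a)\to2\pi$ as $a\to-\infty$. Let
$a_+=\inf G^{-1}(0)$ and $a_-=\sup G^{-1}(2\pi)$, with $\inf\emptyset=+\infty$
and $\sup\emptyset=-\infty$. For $(iv)$ it only remains to see that
$a_-<a_+$. Otherwise there are $a<a'$ with $G(a)=0$ and $G(a')=2\pi$. By
$(iii)$ we can increase $a$ by a multiple of $2\pi$ so that
$a<a'\leq a+2\pi$. Then $F(a')=a'+2\pi>a+2\pi=F(a+2\pi)$, against $(i)$. Claim
1 is proved.

\medskip
Let $\chi(s)=\max\{0,1-|s|/2\pi\}$, and for $\lambda\in(a_-,a_+)$ define
$$\phi_\lambda(a)=a+\sum_{j\in\z}\chi(a+2\pi j-\lambda)\,G(a+2\pi j).$$
This is continuous in $(\lambda,a)$, and
$\phi_\lambda(a+2\pi)=\phi_\lambda(a)+2\pi$.

\begin{quote}
{\bf Claim 2:} {\em $\phi_\lambda$ defines a hoop $c_\lambda$ which meets $\mb$
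only at $P(\lambda,F(\lambda))$. Moreover, $\phi_\lambda\leq F$ on
$(-\infty,\lambda]$.}
\end{quote}

We have $\phi_\lambda(\lambda)=F(\lambda)$ and $0<G(\lambda)<2\pi$. For
$a=\lambda+2\pi\mu$ with $0<\mu<1$,
$$\phi_\lambda(a)=(1-\mu)\,F(a)+\mu\,\big(F(a-2\pi)+2\pi\big).$$
By $(iv)$, $G(a)<2\pi$ and $G(a-2\pi)>0$. So $(iii)$ gives $G(a)<G(a-2\pi)$,
and therefore
\begin{equation}\label{eq:between}
G(a)<\phi_\lambda(a)-a<G(a-2\pi).
\end{equation}
Thus $\phi_\lambda$ is a convex combination of two non decreasing functions, in
which the larger has strictly increasing weight. Hence it is strictly
increasing. The other assertions of Claim 2 follow from (\ref{eq:between}),
$(ii)$ and $(iii)$.

\medskip
Let $u_\lambda:\overline\Omega_\lambda\to\r$ define the disc spanned by
$c_\lambda$.

\begin{quote}
{\bf Claim 3:} {\em $u_\lambda(0)=0$ for some $\lambda\in(a_-,a_+)$.}
\end{quote}

If $c_\lambda$ and $c_{\lambda'}$ are at Euclidean Hausdorff distance
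$\delta$, then (\ref{eq:lip}) gives $|u_\lambda-u_{\lambda'}|\leq2\delta$ on
the boundary of $\Omega_\lambda\cap\Omega_{\lambda'}$. By (M2) the same bound
holds at $0$. So $u_\lambda(0)$ is continuous in $\lambda$.

Choose $a_0\in(a_-,a_+)$ with $G<\pi/2$ on $[a_0,a_+)$. The function $F$ maps
$(a_-,a_+)$ into itself, because it is strictly increasing there and
$F(a_+)=a_+$ if $a_+$ is finite. Put $a_1=F(a_0)$, $a_2=F(a_1)$ and
$a_3=F(a_2)$, so that $F(a_3)<a_0+2\pi$. For $\lambda\in(a_3,a_+)$ we have
$\phi_\lambda(a_j)\leq F(a_j)$, $j=0,1,2,3$, and Lemma \ref{lem:above} gives
$u_\lambda(0)\geq0$.

The half turn $(x,t)\mapsto(\overline x,-t)$ sends $P(a,b)$ to
$P(-a-\pi,-b+\pi)$. It replaces $G(a)$ by $2\pi-G(-a-\pi)$, which again
satisfies Claim 1. It also replaces $\lambda$ by $-\lambda-\pi$ and
$u_\lambda(0)$ by $-u_\lambda(0)$. So the same argument gives
$u_\lambda(0)\leq0$ for $\lambda$ near $a_-$. The intermediate value theorem
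proves Claim 3, and with it the proposition.
\end{proof}

\subsection{The conjugate functions along the intersection}

\begin{lemma}\label{lem:arc}
Let $D$ be the disc given by Proposition \ref{pro:hoop}, and let $v$ and $\Psi$
be as in Lemma \ref{lem:flat}. For a suitable orientation of $D$ there is a
sign $\varepsilon\in\{1,-1\}$ such that
$$\varepsilon\,\im\langle\Phi-\Psi,v\rangle\geq0\quad\mbox{on }\mb\cap\Int D.$$
\end{lemma}

\begin{proof}
Let $e$ be the only point of $\mb\cap\partial D$. Since $Q\geq0$ on $D$ and
$Q<0$ on $\Gamma-\{O\}$, we have $D\cap\Gamma=\{O\}$. So
$N=(\mb\cap D)-\{O,e\}$ lies in the interior of both surfaces.

The surfaces have no open piece in common. Indeed, by analyticity the set of
points near which $D$ lies in $\mb$ is open and closed in $\Int D-\{O\}$. If it
were not empty we would have $\partial D\subset\mb$. By (M2), $N$ is therefore
a locally finite graph with no free endpoints.

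\begin{quote}
{\bf Claim:} {\em $\mb\cap D$ contains no Jordan curve.}
\end{quote}

By (\ref{eq:type}), such a curve would bound a compact disc $K\subset\mb$ whose
interior misses $\Gamma$. The projection $x$ is an open map on $\Int K$, so the
frontier of the compact set $x(K)$ lies in
$x(\partial K)\subset\overline\Omega$. The complement of $\overline\Omega$ is
connected and unbounded, hence $x(K)\subset\overline\Omega$ and
$x(\Int K)\subset\Omega$. The function $t-u(x)$ is then defined on $K$ and
vanishes on $\partial K$. By (M2) it vanishes on $K$. Thus $K\subset D$, which
we have just excluded. This proves the Claim.

\medskip
Any arc of $N$ issuing from a point $p\in N$ can now be prolonged to a simple
path leaving every compact subset of $N$. As $\mb\cap D$ is compact, this path
converges to $O$ or to $e$. By the Claim, different arcs at $p$ give disjoint
paths with different limits. So there are exactly two arcs at $p$, and the
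surfaces are transverse along $N$. Each component of $N$ is then an arc from
$O$ to $e$, and by the Claim there is at most one.

Let $T$ be the unit tangent of this arc. By the Cauchy--Riemann equations, the
derivatives of $\im\Phi$ and $\im\Psi$ along $T$ are unit vectors $\eta_1$ and
$\eta_2$, orthogonal to $T$ and tangent to $\mb$ and $D$ respectively. They are
linearly independent unit spacelike vectors in the Lorentzian plane $T^\perp$,
so $|\langle\eta_1,\eta_2\rangle|>1$. Reversing the orientation of $D$ changes
the sign of $\eta_2$, and thus we may assume that
$\langle\eta_1,\eta_2\rangle>1$ along the whole arc. Then $\eta_1-\eta_2$ is
timelike, and so it is never orthogonal to the timelike vector $v$. Therefore
$\im\langle\Phi-\Psi,v\rangle$ is strictly monotone along the arc. Since it
vanishes at $O$, it has constant sign.
\end{proof}

We can now let $R$ tend to infinity.

\begin{theorem}\label{th:omit}
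There is a vector $v=(y,1)$, with $|y|\leq1$, such that the holomorphic
function $h=\langle\Phi,v\rangle$ omits on $\Int\mb$ one of the two closed
halves of the imaginary axis. On $\Gamma$, the function $h$ is real and has
opposite strict signs on the two sides of $O$.
\end{theorem}

\begin{proof}
For $R=n=1,2,\ldots$ let $D_n$, $u_n$, $\Psi_n$, $v_n=(y_n,1)$ and
$\varepsilon_n$ be as in Lemma \ref{lem:arc}. Passing to a subsequence, we may
assume that $\varepsilon_n=\varepsilon$ is constant and that $v_n\to v=(y,1)$,
with $|y|\leq1$. The function $h$ is real on $\Gamma$ because $\Phi$ is. By
Lemma \ref{lem:topology}, $h(\Gamma(s))=\gamma(s)\cdot y-s$ has the sign of
$-s$. In particular $h$ is not constant.

By Lemma \ref{lem:flat}, $\langle\Psi_n,v_n\rangle\to0$ uniformly over bounded
sets of the $x$-plane. The real part of this function is $x\cdot y_n-u_n(x)$.
Hence
$$u_n(x)-t\longrightarrow x\cdot y-t=\re h$$
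uniformly on compact subsets of $\mb$.

Let $q\in\Int\mb$ satisfy $\re h(q)=0$. The harmonic function $\re h$ takes
both signs on every small disc around $q$, and so does $u_n(x)-t$ for large
$n$. Thus there are points $q_n\in\mb\cap\Int D_n$ converging to $q$. By Lemma
\ref{lem:arc},
$$\varepsilon\,\im\langle\Phi(q_n),v_n\rangle\geq
\varepsilon\,\im\langle\Psi_n(q_n),v_n\rangle,$$
and in the limit $\varepsilon\,\im h(q)\geq0$. So $h(\Int\mb)$ misses an open
half of the imaginary axis. Being an open set, it misses $0$ as well.
\end{proof}

\section{The Uniqueness Theorem} \label{sec:uniq}

Let $v$ and $h$ be given by Theorem \ref{th:omit}. After a linear isometry of
$\l^3$, and multiplying $v$ by a positive constant, we may assume that
$$v=(\zeta,0,1),\qquad\zeta\in\{0,1\}.$$
Since $\langle\Phi',\Phi'\rangle=0$, we have the Weierstrass representation
\begin{equation}\label{eq:wei}
\Phi'=\Big(\frac{1+g^2}{2},\;\frac{i(1-g^2)}{2},\;g\Big)f,\qquad
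f=\Phi_1'-i\Phi_2',\quad g=\Phi_3'/f.
\end{equation}
On $\Gamma$ the vector $\Phi'$ is real, lightlike and non zero, so $f\neq0$ and
$|g|=1$ there. The induced metric is $\frac14(1-|g|^2)^2|f|^2|dz|^2$, so
$|g|\neq1$ on $\Int\mb$. The reflection $x_2\mapsto-x_2$ fixes $v$ and replaces
$g$ by $1/g$. We may therefore assume that $|g|<1$ on $\Int\mb$. From
(\ref{eq:wei}),
\begin{equation}\label{eq:dh}
h'=-gf\quad\mbox{if }\zeta=0,\qquad\qquad
h'=\tfrac12(1-g)^2f\quad\mbox{if }\zeta=1.
\end{equation}
In both cases $|h'|\geq\frac12|g-\zeta|^2|f|$. As $|\Phi'|\leq\sqrt2\,|f|$, we
get
\begin{equation}\label{eq:control}
|g-\zeta|^2\,|\Phi'|\leq3\,|h'|.
\end{equation}

\begin{lemma}\label{lem:type}
$\mb=\overline\u$.
\end{lemma}

\begin{proof}
Otherwise $\mb=\overline\u\cap\d$ by (\ref{eq:type}), and $0\leq\im z<1$ on
$\mb$. Choose the sign so that $\pm ih$ omits $(-\infty,0]$ on $\Int\mb$. Using
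the principal fourth root, put
$$\rho=\re\,(\pm ih)^{1/4}+\log\frac{2}{|g-\zeta|}.$$
Both terms are non negative, and the first is at least $|h|^{1/4}/\sqrt2$. The
function $\rho:\mb\to[0,+\infty]$ is continuous, is finite except at the
isolated points where $g=\zeta$, and is harmonic on the rest of $\Int\mb$.

Fix $\epsilon>0$ and let $U=\{p\in\Int\mb:\rho(p)<1/\epsilon\}$. On $U$, the
function $h$ is bounded and $g$ is bounded away from $\zeta$. By
(\ref{eq:control}) there is $C$ with $|h|\leq C$ and $|\Phi'|\leq C|h'|$ on
$U$. Hence
$$\psi=|\Phi|^2+C^2\big(C^2-|h|^2\big)$$
is superharmonic on $U$ and satisfies $\psi\geq|X|^2$ there. For $\delta>0$,
the function $\im z-\epsilon\rho-\delta\psi$ is subharmonic on $U$. It is non
positive on the frontier of $U$ in $\mb$, where either $\im z=0$ or
$\epsilon\rho=1$. Since $X$ is proper, it is also negative outside a compact
subset of $\mb$. By the maximum principle it is non positive on $U$.

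Letting $\delta\to0$ we get $\im z\leq\epsilon\rho$ on $U$. Letting
$\epsilon\to0$ we get $\im z\leq0$ at every interior point where $g\neq\zeta$,
which is absurd.
\end{proof}

\begin{theorem}[Uniqueness of the helicoid and Enneper's surface]
Up to isometries and homotheties of $\l^3$, the surface $\mb$ is ${\cal H}$ or
$E_1$. It is ${\cal H}$ if its rotation number is infinite, and $E_1$ if its
rotation number is finite.
\end{theorem}

\begin{proof}
By Theorem \ref{th:omit} and Lemma \ref{lem:type}, one of the functions $\pm h$
is positive on $(0,+\infty)$ and negative on $(-\infty,0)$, and it omits a
closed half of the imaginary axis on $\u$. A branch of its argument is then a
bounded harmonic function on $\u$, with boundary values $0$ on $(0,+\infty)$
and either $\pi$ or $-\pi$ on $(-\infty,0)$. Such a function is $\arg z$ or
$-\arg z$. So $h$ is a real multiple of $z$ or of $1/z$, and since $h(0)=0$,
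$$h(z)=\kappa z,\qquad\kappa\in\r-\{0\}.$$
By (\ref{eq:dh}), $g$ omits the value $\zeta$ on $\overline\u$. Define a
holomorphic function $w$ on $\overline\u$ by
$$g=e^{iw}\quad\mbox{if }\zeta=0,\qquad\qquad
g=\frac{w-i}{w+i}\quad\mbox{if }\zeta=1.$$
In both cases $\im w$ is a positive harmonic function on $\u$ which vanishes
continuously on $\r$, and hence is a multiple of $\im z$. Thus $w=Az+B$ with
$A>0$ and $B\in\r$, and $w$ is a global coordinate on $\overline\u$.

If $\zeta=0$, then (\ref{eq:wei}) and (\ref{eq:dh}) give
$\Phi'=-\kappa(\cos w,\sin w,1)$. Up to a translation,
$$X=-\frac{\kappa}{A}\,\re\,(\sin w,\,-\cos w,\,w).$$
After a homothety and a quarter turn about the $t$-axis, this is ${\cal H}$.

If $\zeta=1$, they give $\Phi'=-\frac\kappa2(w^2-1,-2w,w^2+1)$. Up to a
translation,
$$X=-\frac{\kappa}{2A}\,\re\,\big(w^3/3-w,\;-w^2,\;w^3/3+w\big).$$
After a homothety and the isometry $(x_1,x_2,t)\mapsto(x_2,-x_1,-t)$, this is
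$E_1$.

The last assertion follows from the rotation numbers found in Section
\ref{sec:examples}.
\end{proof}

\end{document}
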